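\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\data}{\mathcal{D}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\C}{(C)}
\newcommand{\D}{(D)}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Greedy Proof of the Factor-Two Bound\\ for Embedded Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{embedded index coding} (EIC), the nodes of a network exchange data blocks by broadcasting to one another, without a central server. Porter and Wootters proved that the best linear EIC solution is at most twice as long as the best linear solution available to such a server. Their proof characterizes the server's cost as a restricted minrank and then simulates the server. We give a one-paragraph proof that needs neither step. It serves unmet requests greedily, at two broadcasts each, and bounds the number of rounds by the dimension of the server's code.
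\end{abstract}

\section{Introduction}
\subsection{Motivation}

Suppose that one node stores a block $b_1$, a second node stores a block $b_2$, and each needs the other's block. A server holding both can satisfy them with the single broadcast $b_1\oplus b_2$. Left to themselves, the nodes need two broadcasts. The main theorem of Porter and Wootters~\cite[Theorem~4]{PW} says that, for linear codes, losing the server never costs more than this factor of two, however many nodes there are and whatever they store and request.

In this note we prove that theorem directly from the definitions. The idea is to use the server's code only to measure progress. As long as some node cannot decode a block that it needs, two broadcasts suffice to reveal a new linear combination of the server's messages. This can happen at most once for each dimension of the server's code.

\subsection{Outline and Contributions}
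Section~\ref{sec:related} describes the earlier proof and what we take from it, and Section~\ref{sec:framework} sets up the model. Section~\ref{sec:lengths} contains the proof, followed by an example showing that the constant is optimal. Section~\ref{sec:algos} reads the proof as an algorithm.

The bound itself is not new. Our contributions are the following.
\begin{enumerate}
\item We prove it in full generality with no auxiliary lemma or graph parameter. The only fact used about vector spaces is that a chain of subspaces of an $h$-dimensional space can grow strictly at most $h$ times.
\item We observe that the same proof applies word for word over any field, to coded side information, and to vector linear codes.
\end{enumerate}

\section{Related Work}\label{sec:related}

Index coding goes back to Birk and Kol~\cite{BK}. Bar-Yossef, Birk, Jayram and Kol~\cite{BBJK} showed that, when each receiver wants one block of its own, the optimal linear length is the minrank of the side information graph. Describing linear decoding by membership in a sum of subspaces, as we do below, is standard; see~\cite{BBJK,DSC}.

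The closest work is the original proof~\cite{PW}. It defines a problem graph on the requests, a column repetition map, and a minrank restricted to the image of that map. It then proceeds in three steps.
\begin{enumerate}
\item A spanning set of rows of an admissible matrix is a centralized solution (Lemma~1 there).
\item The optimal centralized length equals the restricted minrank (Theorem~2 there).
\item Each of the chosen rows is the sum of a requested block and a combination of the requester's own blocks. The nodes can therefore simulate it with two broadcasts (Theorem~4 there).
\end{enumerate}
We keep the two-broadcast split in the third step, and that idea belongs to Porter and Wootters. We replace everything else by a stopping rule and a dimension count. In particular, we do not put the centralized code into a special form, and we do not need a separate argument that the final code is decodable.

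Later papers, including Haviv's work on task-based solutions~\cite{Haviv} and the work of Wan et al.\ on data shuffling~\cite{Wan}, quote the bound from~\cite{PW}. We are not aware of another published proof. Mahesh and Rajan~\cite{MR} give a minrank characterization of the decentralized optimum itself.

Greedy constructions that track a dimension are familiar in network coding. El Rouayheb, Sprintson and Sadeghi~\cite{ESS} use one for the special case of EIC in which all nodes want all blocks. They track the subspaces known to the nodes, whereas we track the part of a fixed centralized code that has become public.

\section{Framework}\label{sec:framework}

We use the model of~\cite{PW}. There are $n$ nodes and $m$ data blocks, and the blocks are the rows of a matrix $\data\in\bF_2^{m\times \ell}$. A row vector $\x\in\bF_2^m$ stands for the message $\x\data$, so the standard basis vector $\e_a$ stands for block $a$. Every broadcast is heard by all nodes.

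\begin{definition}
An \emph{EIC problem} is a pair $(R,B)$ of binary $n\times m$ matrices with disjoint supports. Node $u$ \emph{has} block $b$ if $B_{ub}=1$, and it \emph{needs} block $a$ if $R_{ua}=1$. We write
\[
P=\{(u,a): R_{ua}=1\}
\qquad\text{and}\qquad
K_u=\spn\{\e_b : B_{ub}=1\}
\]
for the set of \emph{requests} and for the space of messages that $u$ can compute on its own.
\end{definition}

A node may need many blocks, and a block may be needed by many nodes.

\begin{definition}\label{def:solution}
A list of vectors in $\bF_2^m$ with span $S$ \emph{serves} the request $(u,a)$ if
\[ \e_a\in S+K_u. \]
A \emph{centralized solution} is a list that serves every request. It is a \emph{decentralized solution} if, in addition, each vector in the list lies in $K_v$ for some node $v$, which is its sender. The \emph{length} of a solution is the number of vectors in the list. We denote the minimum lengths of centralized and decentralized solutions by $\C$ and $\D$, respectively.
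\end{definition}

These are the linear broadcast solutions of~\cite{PW}. There the list is written as a matrix, with its rows grouped by sender in the decentralized case. The decoding condition asks that $\e_a$ be a combination of these rows and the rows of $\mathrm{diag}(B_u)$, which is the condition $\e_a\in S+K_u$.

\begin{remark}\label{rem:stored}
A decentralized solution can exist only if each requested block is stored somewhere. Indeed, if no node has block $a$, then coordinate $a$ vanishes on every $K_v$, and hence on $S+K_u$. This assumption is implicit in~\cite{PW}, and we state it explicitly.
\end{remark}

\section{Minimum Code Lengths and Relationships}\label{sec:lengths}

Every decentralized solution is also a centralized one, so $\C\le\D$. We now bound $\D$ from above.

\subsection{Cost of Decentralization: $\D\le 2\C$}

\begin{theorem}[Porter and Wootters~\cite{PW}]\label{thm:main}
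Let $(R,B)$ be an EIC problem in which each requested block is stored by some node. Then $\D\le 2\C$.
\end{theorem}

\begin{proof}
Let $W$ be the span of a shortest centralized solution. We build a list, starting from the empty one, and write $S$ for its current span. While some request $(u,a)$ is not served by the list, use the centralized solution to write
\[ \e_a=\w+\s \qquad\text{with } \w\in W,\ \s\in K_u, \]
and append $\e_a$, sent by a node that has block $a$, and $\s$, sent by $u$. Before this round $\w\notin S$, since otherwise $(u,a)$ would already have been served. After it, $\w=\e_a-\s\in S$. So every round increases $\dim(S\cap W)$, and the process stops after at most $\dim W\le\C$ rounds. At that point the list serves every request and has at most $2\C$ vectors.
\end{proof}

The rounds are steps in the design of the code, and they do not depend on the data. Each sender combines only blocks that it stored at the outset, so the broadcasts can be made in any order.

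\begin{remark}
The resulting code need not simulate the centralized one. Suppose that node~1 has block~2 and needs block~1, node~2 has block~3 and needs block~2, and node~3 has block~1 and needs nothing. No single vector serves both requests, so the list $\e_1+\e_2,\ \e_2+\e_3$ is a shortest centralized solution. A round for the request $(1,1)$ appends $\e_1$ and $\e_2$. Both requests are now served and the process stops, although $\e_2+\e_3$ never became public.
\end{remark}

\begin{remark}
The proof uses only that the $K_u$ are subspaces and that each requested vector lies in one of them. It therefore holds over any field. It also holds when nodes store and request linear combinations of blocks, provided that each requested combination can be computed by a single node. Finally, cutting every block into $t$ equal pieces produces another EIC problem, so the bound holds for vector linear codes for every $t$.
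\end{remark}

\subsection{An Example Where $\D=2\C$}

The familiar two-node exchange shows that the constant cannot be lowered. With unequal loads, it attains every pair of lengths that the two inequalities allow.

\begin{prop}\label{prop:tight}
For all positive integers $c\le d\le 2c$, there is an EIC problem with $\C=c$ and $\D=d$.
\end{prop}

\begin{proof}
Put $k=d-c$, so that $0\le k\le c$. Node~1 has blocks $1,\dots,c$, node~2 has blocks $c+1,\dots,c+k$, and each needs all blocks of the other. A list with span $S$ is a solution exactly when
\[ S+K_1=S+K_2=\bF_2^d. \]
Since $\dim K_2=k$, a solution contains at least $c$ vectors outside $K_2$. The $c$ vectors $\e_i+\e_{c+i}$ for $1\le i\le k$ and $\e_i$ for $k<i\le c$ form a solution, so $\C=c$.

In a decentralized solution, the vectors outside $K_2$ are sent by node~1, which therefore sends at least $c$ vectors. In the same way, node~2 sends at least $k$. Sending every block uncoded meets both bounds, so $\D=c+k=d$.
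\end{proof}

\section{Algorithms}\label{sec:algos}

The proof of Theorem~\ref{thm:main} can be started from any centralized solution, in any form. This gives a direct version of the approximation method of~\cite{PW}.

\begin{cor}
Given an EIC problem as in Theorem~\ref{thm:main} and a centralized solution of length $h$, one can compute a decentralized solution of length at most $2h$ in polynomial time.
\end{cor}

\begin{proof}
Run the process above with $W$ equal to the span of the given solution. It takes at most $\dim W\le h$ rounds. A request that is served stays served, so one pass through $P$ is enough. Testing whether $\e_a\in S+K_u$ and finding the decomposition $\e_a=\w+\s$ each amount to solving a linear system.
\end{proof}

Since $\C\le\D$, a centralized solution within a factor $\rho$ of optimal yields a decentralized solution within a factor $2\rho$ of optimal.

\section{Conclusion}

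We proved the factor-two bound for embedded index coding by charging each pair of broadcasts to one dimension of a centralized code. By Proposition~\ref{prop:tight}, the inequalities $\C\le\D\le2\C$ describe exactly which pairs of positive optimal lengths occur.

Linearity enters when we split a decoding rule into a public part $\w$ and a private part $\s$. We do not know whether the cost of decentralization is also bounded by a constant factor for non-linear codes.

\end{document}
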